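\documentclass[12pt,notitlepage]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Sumsets of $p$-th Powers Modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heath-Brown proved that the group $\Gamma$ of $p$-th powers modulo $p^2$ meets each of its nontrivial translates in $O(p^{2/3})$ elements. By analogy with the Paley graph conjecture, one expects that $\Gamma$ contains no sumset with two large summands. We prove that, for large $p$, if $A+B\subseteq\Gamma$ and $|B|\ge p^\eps$, then $|A|^2|B|\le p^{1+\eps}$. Thus the smaller summand has at most $p^{1/3+\eps}$ elements, and every nontrivial sumset in $\Gamma$ satisfies $|A||B|\le p^{2/3+\eps}$. For large $p$, this settles the analogue for $\Gamma$ of S\'ark\"ozy's problem on additive decompositions.
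\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $\Gamma$ be the group of $p$-th powers in $(\Z/p^2\Z)^\times$. It has one element in each nonzero class modulo $p$. It is the zero set of the Fermat quotient, and summing an additive character over it gives Heilbronn's exponential sum. Heath-Brown \cite{HB} (see also Mit'kin \cite{Mit}) showed by Stepanov's method that $|\Gamma\cap(\Gamma+z)|=O(p^{2/3})$ for $z\ne0$. In other words, if $A+B\subseteq\Gamma$ and $|B|\ge2$, then $|A|=O(p^{2/3})$.

How much smaller must $A$ be when $B$ is large? This is the Paley graph problem for the characters of order $p$ modulo $p^2$. We prove the following bound.

\begin{theorem}\label{thm:main}
Let $\eps>0$, and let $p$ be sufficiently large in terms of $\eps$. If $A,B\subseteq\Z/p^2\Z$ satisfy $A+B\subseteq\Gamma$ and $|B|\ge p^\eps$, then
\[ |A|^2|B|\le p^{1+\eps}. \]
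\end{theorem}

In particular, $\min(|A|,|B|)\le p^{1/3+\eps}$. One expects the minimum to be at most $p^\eps$, and we do not reach this. Earlier work on $\Gamma$ \cite{HBK,Shk,SSV} bounds its additive energies and its average intersections with translates. We know of no previous bound for the minimum below $p^{1/2}$.

The closest results concern subgroups of $\F_p^\times$. Hanson and Petridis \cite{HP} proved that $|A||B|\le|H|$ whenever $A+B$ lies in a proper subgroup $H$. The recent preprint \cite{Pal} broke the square-root barrier in that setting: a polynomial method on the grid $B\times B$ bounds the clique number of the Paley graph by $O(p^{2/5})$. Such subgroups are the zero sets of binomials, whereas addition in $\Gamma$ is governed by the \emph{carry polynomial}
\[ C(x,y)=\frac{(x+y)^p-x^p-y^p}{p}\in\F_p[x,y]. \]
We deduce Theorem \ref{thm:main} from a more general statement about this polynomial.

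\begin{theorem}\label{thm:rank}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all sufficiently large $p$. If $A,B\subseteq\F_p$ satisfy $0\notin A+B$, $|B|\ge p^\eps$ and $|A|^2|B|\ge p^{1+\eps}$, then the matrix $(C(a,b))_{a\in A,\,b\in B}$ has rank at least $p^\delta$ over $\F_p$.
\end{theorem}

The proof studies the products $C(x,b_1)\cdots C(x,b_s)$. We regard their coefficients as functions on the grid $B^s$, multiply these functions by all polynomials of a given degree in the $b_i$, and estimate the dimension of the span in two ways. Measuring such spans is the idea of Kayal's shifted partial derivatives \cite{Kay}. The key tool for the lower bound is a tangency estimate from Lewko's proof of the Szemer\'edi--Trotter theorem in arbitrary fields \cite{Lew}.

Sections 2 and 3 collect tools and identities. Section 4 proves the linear independence statement behind the lower bound, and Section 5 proves the recurrence estimate behind the upper bound. These are combined in Section 6 to give Theorem \ref{thm:rank}, from which Theorem \ref{thm:main} is deduced in Section 7. Section 8 contains applications.

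\section{Main Tools}

The \emph{truncated logarithm} is the polynomial
\[ \Lambda(v)=\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k}v^k\in\F_p[v]. \]
The following form of Heath-Brown's result is needed only in Section 8.

\begin{theorem}[Heath-Brown \cite{HB}]\label{thm:HB}
The polynomial $\Lambda$ takes each value $O(p^{2/3})$ times on $\F_p$.
\end{theorem}

\begin{theorem}[B\'ezout]\label{thm:bez}
Let $k$ be a field, and let $f,g\in k[x,y]$ be coprime, each of degree at most $D$ in $x$ and at most $d$ in $y$. Then $\dim_k k[x,y]/(f,g)\le2Dd$.
\end{theorem}

The next lemma adapts Lewko's multiplicity lemma \cite{Lew} to unequal degrees and repeated factors.

\begin{lemma}\label{lem:tangent}
Let $k$ be a field of characteristic $p$. Let $F\in k[x,y]$ have degree at most $D<p$ in $x$ and at most $d$ in $y$, where $d\ge1$. Let $(x_i,y_i)$ be finitely many points of $k^2$, with the $x_i$ distinct and the $y_i$ distinct. Suppose that $F(x,y_i)$ is nonzero and vanishes to order $m_i$ at $x_i$. Then
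\[ \sum_i(m_i-d)\le3Dd. \]
\end{lemma}

\begin{proof}
We may take $k$ algebraically closed. Write $F$ as a product of irreducible polynomials $f$, with repetition, and let $m_i(f)$ be the order of $f(x,y_i)$ at $x_i$. Factors in $y$ alone contribute nothing to $\sum_i m_i$, and factors in $x$ alone contribute at most $D$ in total.

There are at most $d$ other factors $f$. Since $D<p$, each is coprime to its derivative $f_x$. The local ring at $(x_i,y_i)$ modulo $(f,f_x,y-y_i)$ has dimension at least $m_i(f)-1$. Hence Theorem \ref{thm:bez} gives
\[ \sum_i(m_i(f)-1)\le2\deg_x(f)\deg_y(f). \]
Summing over the factors gives $\sum_i(m_i-d)\le D+2Dd$.
\end{proof}

\section{Notation and Basic Identities}

We write $[s]=\{1,\dots,s\}$, and $[u^j]F$ for the coefficient of $u^j$ in $F$. Constants implied by $\ll$ and $\gg$ depend at most on $s$. For $b=(b_1,\dots,b_s)$ put
\[ h(x)=\prod_{i=1}^s(x+b_i), \]
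and let $G_e$ be the space of polynomials in $b_1,\dots,b_s$ over $\F_p$ of degree at most $e$ in each variable.

Since $\binom pk/p\equiv(-1)^{k-1}/k \pmod p$ for $0<k<p$, we have $C(w,u)=w^p\Lambda(u/w)$. The definition of $C$ also gives
\[ C(x+u,y)=C(x,y)+C(x+y,u)-C(x,u). \]
Together these yield
\begin{equation}\label{eq:taylor}
C(x+u,y)=C(x,y)+(x+y)^p\,\Lambda\Big(\frac{u}{x+y}\Big)-C(x,u).
\end{equation}
Truncating the usual identities for the logarithm gives
\begin{equation}\label{eq:log}
\Lambda(v+w+vw)\equiv\Lambda(v)+\Lambda(w) \bmod (v,w)^p,
\qquad
\Lambda'(v)\equiv\frac1{1+v} \bmod v^{p-1}.
\end{equation}

\section{Products of Logarithms on a Grid}

Fix $B\subseteq\F_p$ and integers $s\ge1$, $t\ge0$, and put $K=\F_p(x)$. Let $\eta_1,\dots,\eta_s$ be commuting symbols with $\eta_i^2=0$. For $b\in B^s$, define
\[
\Phi(x;u)=\prod_{i=1}^s\Big(1+\frac{u}{x+b_i}\Big)^t
\Big(1+\eta_i\Lambda\Big(\frac u{x+b_i}\Big)\Big)=\sum_{j}\varphi_j(x)u^j .
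\]
We regard $\varphi_j(x)$ as a vector over $K$. Its coordinates $\varphi_{j,I}(x;b)$, for $b\in B^s$ and $I\subseteq[s]$, are the coefficients of $\prod_{i\in I}\eta_i$. Each is a form of degree $j$ in the quantities $1/(x+b_i)$. Thus, for $j\le N$, the product $h^N\varphi_{j,I}$ is a polynomial in $x$ of degree at most $sN$.

A \emph{relation of order $k$ and degree $e$} is an identity of vectors
\[ \sum_{j=0}^kg_j\varphi_j(x)=0, \]
where the $g_j\in K[b_2,\dots,b_s]$ have degree at most $e$ in each variable and $g_k$ is not the zero polynomial. The $g_j$ may not involve $b_1$. For $x_0\in\F_p\setminus(-B)$, a \emph{relation at $x_0$} is defined in the same way, with $\varphi_j(x_0)$ in place of $\varphi_j(x)$ and $\F_p$ in place of $K$.

\begin{proposition}\label{prop:indep}
For every $s\ge1$ there is $c_s\in(0,1]$, independent of $p$, $t$ and $B$, with the following property. Let $n=|B|$, and suppose that the positive integers $e,J$ satisfy
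\[ e\le c_sn \qquad\text{and}\qquad J\le c_s\min\big(p,\;n(n/e)^{s-1}\big). \]
Then there is no relation of order less than $J$ and degree $e$.
\end{proposition}

A relation can be read as a differential equation. For $b\in B^s$, extend $\partial=d/dx$ to the polynomial ring $K[\ell_1,\dots,\ell_s]$ by setting $\partial\ell_i=1/(x+b_i)$, and write $\ell_I=\prod_{i\in I}\ell_i$. The map $f\mapsto\sum_{j<p}u^j\partial^jf/j!$ is a ring homomorphism modulo $u^p$. It sends $x$ to $x+u$ and $\ell_i$ to $\ell_i+\Lambda(u/(x+b_i))$. Therefore
\[
\frac{\partial^j}{j!}\big(h^t\ell_I\big)=h^t\sum_{I'\subseteq I}\varphi_{j,I'}\,\ell_{I\setminus I'}
\qquad(j<p).
\]
So, for $k<p$, we have $\sum_{j\le k}g_j\varphi_j=0$ if and only if the operator $L=\sum_{j\le k}g_j\partial^j/j!$ annihilates $h^t\ell_I$ for all $b\in B^s$ and $I\subseteq[s]$.

\subsection{Relations with Small Coefficients}

\begin{lemma}\label{lem:small}
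Suppose that $2J\le p$ and that there is a relation of order less than $J$ and degree $e$. Then there is a relation of order less than $2J$ and degree $2e$ whose coefficients lie in $\F_p[x,b_2,\dots,b_s]$ and have degree at most $D=2^{s+1}sJ$ in $x$.
\end{lemma}

\begin{proof}
Let $L$ be the operator of the given relation. Consider the operators $g\partial^iL$, where $0\le i<J$ and $g$ is a monomial in $b_2,\dots,b_s$ with exponents at most $e$. They are linearly independent over $K$, as one sees from their leading coefficients. Each gives a relation of order less than $2J$ and degree $2e$.

Such relations are the nonzero solutions of a linear system over $K$ in $M=2J(2e+1)^{s-1}$ unknowns. If $\rho$ is the rank of this system, we have shown that
\[ M-\rho\ge J(e+1)^{s-1}\ge2^{-s}M. \]
Choose $\rho$ independent equations and multiply each by the corresponding $h^{2J}$. Their coefficients become polynomials of degree at most $2sJ$. Asking for a solution in polynomials of degree at most $D$ now gives at most $\rho(D+2sJ+1)$ homogeneous linear equations over $\F_p$ in $M(D+1)$ unknowns. Since $(M-\rho)(D+1)>2sJM\ge2sJ\rho$, there is a nonzero solution.
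\end{proof}

\subsection{Relations at a Point}

The next lemma is a vector-valued version of the count of Weierstrass points, as in St\"ohr and Voloch \cite{SV}.

\begin{lemma}\label{lem:point}
Let $U\le p$ be a positive multiple of $4$, and suppose that there is no relation of order less than $U$ and degree $2e$. Then, for all but at most $s2^{s+2}$ points $x_0\in\F_p\setminus(-B)$, at least $U/4$ of the integers in $[0,U/2)$ are not the order of any relation of degree $e$ at $x_0$.
\end{lemma}

\begin{proof}
Let $g$ run over the $\nu=(2e+1)^{s-1}$ monomials in $b_2,\dots,b_s$ with exponents at most $2e$. By hypothesis, the $U\nu$ vectors $g\varphi_j(x)$ with $j<U$ are independent over $K$. Multiply each coordinate by the corresponding $h^U$ and choose a nonzero maximal minor $\Delta(x)$. It is a polynomial of degree at most $sU^2\nu$.

Fix $x_0$, and let $W_k$ be the span of the vectors $g\varphi_j(x_0)$ with $j\le k$. By \eqref{eq:log},
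\[ \Phi(x_0;w)\,\Phi(x_0+w;u)\equiv\Phi(x_0;w+u)\bmod (w,u)^p. \]
Taking the coefficient of $u^j$, we obtain
\[
\Phi(x_0;w)\,w^jg\varphi_j(x_0+w)\equiv\sum_k\binom kj w^k\,g\varphi_k(x_0) \bmod w^p.
\]
For $k<U$, the coefficient of $w^k$ on the left therefore lies in $W_k$.

Expand the wedge product of the $U\nu$ left-hand sides. In a nonzero term, at most $\dim W_k$ of the factors have exponent at most $k$. Hence the wedge product vanishes to order at least $\sum_{k<U}(U\nu-\dim W_k)$ in $w$. Multiplication by $\Phi(x_0;w)$ is invertible over $\F_p[[w]]$, and the factors $w^j$ account for an order of $\sum_{k<U}(U\nu-(k+1)\nu)$. It follows that
\begin{equation}\label{eq:order}
\operatorname{ord}_{x_0}\Delta\ge\sum_{k<U}\big((k+1)\nu-\dim W_k\big).
\end{equation}
The $k$-th summand is the dimension of the space formed by zero and the relations at $x_0$ of order at most $k$ and degree $2e$.

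Suppose that more than $U/4$ integers below $U/2$ are orders of relations of degree $e$ at $x_0$. Choose one relation of each such order, and multiply it by each of the $(e+1)^{s-1}\ge2^{1-s}\nu$ monomials with exponents at most $e$. The resulting relations are independent. So each summand of \eqref{eq:order} with $k\ge U/2$ is at least $2^{-s-1}U\nu$, and $\operatorname{ord}_{x_0}\Delta\ge2^{-s-2}U^2\nu$. Comparison with $\deg\Delta$ finishes the proof.
\end{proof}

\subsection{Zeros of the Leading Coefficient}

\begin{lemma}\label{lem:leading}
Let $s\ge2$, and let $\sum_{j\le k}g_j\varphi_j=0$ be a relation of order $k<p$ and degree $e$, with $g_j\in\F_p[x,b_2,\dots,b_s]$. Let $B'\subseteq B$ and $\beta\in B\setminus B'$. Suppose that $g_k|_{b_s=\beta}$ is nonzero and exactly divisible by $(x+\beta)^m$. Then, for the grid $(B')^{s-1}$, all but at most $m$ of the integers in $[0,p)$ are orders of relations of degree $e$ at $-\beta$.
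\end{lemma}

\begin{proof}
Put $u=x+\beta$ and $\theta=u\partial$. Then $u^j\partial^j=(\theta)_j$, where $(\theta)_j=\theta(\theta-1)\cdots(\theta-j+1)$. Setting $b_s=\beta$ in the operator of the relation gives
\[
L_\beta=u^{r}\sum_{i\ge0}u^iP_i(\theta),\qquad P_i\in\F_p[b_2,\dots,b_{s-1}][\theta],\quad P_0\ne0,
\]
for some integer $r\le m-k$. The $P_i$ have degree at most $e$ in each of $b_2,\dots,b_{s-1}$.

Since the $g_j$ are polynomials in $u$, the polynomial $P_0$ is a combination of the $(\theta)_j$ with $j_0\le j\le k$, where $j_0=\max(0,k-m)$. So $P_0$ is the product of the squarefree polynomial $(\theta)_{j_0}$ and a nonzero polynomial of degree at most $m$ in $\theta$. In particular, $P_0$ has at most $m$ multiple roots in $\F_p$.

Fix $(b_1,\dots,b_{s-1})\in(B')^{s-1}$ and $I\subseteq[s-1]$. The operator $L_\beta$ annihilates $h^t\ell_I\ell_s$. Removing the factor $u^t$ and a nonzero constant, we find that $\sum_iu^iP_i(\theta+t)$ annihilates
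\[ \ell_s\,\ell_I\prod_{i<s}\Big(1+\frac{u}{b_i-\beta}\Big)^t. \]
Work in $(\F_p[u]/u^p)[\ell_1,\dots,\ell_s]$, on which $\theta$ acts with $\theta\ell_s=1$. By \eqref{eq:log}, the substitution $\ell_i\mapsto\Lambda(u/(b_i-\beta))$ for $i<s$ commutes with $\theta$. It sends the displayed element to $\ell_s\sum_j\psi_{j,I}u^j$, where $\psi_j$ denotes the vector $\varphi_j(-\beta)$ for the grid $(B')^{s-1}$.

For any polynomial $P$ we have $P(\theta)(u^j\ell_s)=(P(j)\ell_s+P'(j))u^j$. Comparing the coefficients of $u^N\ell_s$ and of $u^N$, for $N<p$, gives
\[
\sum_{j\le N}P_{N-j}(t+j)\,\psi_j=0
\qquad\text{and}\qquad
\sum_{j\le N}P'_{N-j}(t+j)\,\psi_j=0.
\]
One of these is a relation of order $N$ and degree $e$, unless $P_0(t+N)$ and $P_0'(t+N)$ are both the zero polynomial. That happens for at most $m$ values of $N$.
\end{proof}

\subsection{Induction on the Number of Factors}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
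For $s=1$ we take $c_1=1$. Let $Q_j(\theta)=\binom\theta j$. Differentiating the binomial series with respect to its exponent shows that, for $j<p$,
\[ \varphi_j(x)=\big(Q_j(t)+\eta_1Q_j'(t)\big)(x+b_1)^{-j}. \]
If $\sum_{j<J}g_j\varphi_j=0$ with $J\le n$, the Vandermonde determinant gives $g_jQ_j(t)=g_jQ_j'(t)=0$ for all $j$. Since $Q_j$ is squarefree, every $g_j$ is zero.

Now let $s\ge2$, and take $c_s$ sufficiently small in terms of $s$ and $c_{s-1}$. Note that $n\ge1/c_s$. The implied constants below do not depend on $c_s$. Suppose that there is a relation of order less than $J$ and degree $e$. Lemma \ref{lem:small} gives a relation of order less than $2J$ and degree $2e$, with polynomial coefficients of degree at most $D=2^{s+1}sJ<p$ in $x$. Let $F$ be its leading coefficient.

Choose $B'\subseteq B$ of size $n'=\lfloor n/2\rfloor$, and let $U$ be the largest multiple of $4$ with
\[ U\le c_{s-1}\min\big(p,\;n'(n'/4e)^{s-2}\big). \]
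Then $U\gg\min(p,n(n/e)^{s-2})\ge n$, so $U\ge16e$. By induction, the grid $(B')^{s-1}$ has no relation of order less than $U$ and degree $4e$.

There are at most $2e$ values $\beta$ for which $F|_{b_s=\beta}=0$. Lemmas \ref{lem:point} and \ref{lem:leading}, applied with $2e$ in place of $e$, therefore give at least $n/4$ values $\beta\in B\setminus B'$ for which $F|_{b_s=\beta}$ is nonzero and divisible by $(x+\beta)^{U/4}$.

View $F$ as a polynomial in $x$ and $b_s$ over the field $\F_p(b_2,\dots,b_{s-1})$. Lemma \ref{lem:tangent}, applied at the points $(-\beta,\beta)$, gives
\[ \frac{nU}{32}\le\frac n4\Big(\frac U4-2e\Big)\le6De. \]
Hence $J\gg nU/e\gg\min(p,n(n/e)^{s-1})$. This is a contradiction when $c_s$ is small.
\end{proof}

\section{Products of Two Recurrent Sequences}

In this section $s\ge2$, $t\ge1$ and $T=st<p$. Let $z_1,\dots,z_s$ be indeterminates, and put $H(x)=\prod_i(1+xz_i)$. For $I\subseteq[s]$, define
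\[
\alpha_I(x)=H(x)^t\prod_{i\in I}\Lambda(xz_i),\qquad
\gamma_I(x)=\prod_{i\in I}\Lambda(xz_i).
\]
Write $\alpha_{I,j}$ and $\gamma_{I,j}$ for the coefficients of $x^j$. Each of these two sequences satisfies a recurrence, and the two recurrences give independent savings in the following count.

\begin{lemma}\label{lem:count}
Let $d\ge1$. Let $Z$ be the span over $\F_p$ of the products $\mu\,\alpha_{I,j}\gamma_{I',k}$, where $I,I'\subseteq[s]$, $0\le j,k\le T$, and $\mu$ is a monomial in $z_1,\dots,z_s$ with exponents at most $d$. Then
\[ \dim Z\ll d^{s-2}(T+d)^2. \]
\end{lemma}

\begin{proof}
Put $H_i=H/(1+xz_i)$ and $E=z_1\cdots z_s$. By \eqref{eq:log}, modulo $x^{p-1}$ we have
\[
H\gamma_I'\equiv\sum_{i\in I}z_iH_i\,\gamma_{I\setminus\{i\}},\qquad
H\alpha_I'-tH'\alpha_I\equiv\sum_{i\in I}z_iH_i\,\alpha_{I\setminus\{i\}}.
\]
All coefficients of $H$, $H'$ and $z_iH_i$ are multilinear in $z_1,\dots,z_s$.

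For $1\le k\le T$, take the coefficient of $x^{k-1}$ in the first congruence and divide by $k$. This shows:
\begin{enumerate}
\item[(i)] $\gamma_{I,k}$ is a combination, with multilinear coefficients, of terms $\gamma_{I'',k'}$ with $k'<k$.
\end{enumerate}
For $0\le j\le T-s$, take the coefficient of $x^{j+s-1}$ in the second congruence. It shows that
\[ (j-T)E\alpha_{I,j}-\sum_{i\in I}E\alpha_{I\setminus\{i\},j} \]
is a combination, with multilinear coefficients, of terms $\alpha_{I'',j'}$ with $j<j'\le T$. Since $j-T\ne0$ in $\F_p$, induction on $|I|$ gives:
\begin{enumerate}
\item[(ii)] $E\alpha_{I,j}$ is a combination, with multilinear coefficients, of terms $\alpha_{I'',j'}$ with $j<j'\le T$.
\end{enumerate}

Consider a generator $\mu\,\alpha_{I,j}\gamma_{I',k}$ of $Z$. If $k\ge1$ and no exponent of $\mu$ equals $d$, then (i) expresses it through generators with smaller $k-j$. If $j\le T-s$ and no exponent of $\mu$ equals $0$, then $E$ divides $\mu$ and (ii) does the same. So $Z$ is spanned by the generators satisfying both of the following conditions:
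\begin{itemize}
\item $k=0$, or some exponent of $\mu$ is $d$;
\item $j>T-s$, or some exponent of $\mu$ is $0$.
\end{itemize}
The number of these is $\ll T^2d^{s-2}+Td^{s-1}+d^s$.
\end{proof}

\section{Proof of Theorem \ref{thm:rank}}

We may assume $\eps<1$. Let $r$ be the rank of the matrix. Since $|B|\le p$, we have $|A|\ge p^{\eps/2}$. Delete $0$ from $B$ if it is present, and let $n$ be the size of the remaining set, which we still call $B$. Put
\[
s=\lceil2/\eps\rceil+1,\qquad e=\lfloor np^{-\eps/2}\rfloor,\qquad t=\lceil2sp/|A|\rceil,\qquad T=st.
\]
For large $p$ we have $1\le e\le c_sn$, $(n/e)^{s-1}\ge p$ and $T<p$. Also $T\ll p/|A|$.

For $I\subseteq[s]$, define
\[ F_I(x)=h(x)^t\prod_{i\in I}C(x,b_i). \]
This is a polynomial of degree less than $2sp\le t|A|$, whose coefficients are functions on $B^s$. As in \cite{HP}, the factor $h^t$ serves to clear denominators from its Taylor coefficients. Let $V$ be the space of functions on $B^s$ spanned by the products $g\cdot[x^k]F_I$, for all $g\in G_e$, $I\subseteq[s]$ and $k\ge0$.

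\subsection{The Lower Bound}

Put $R=K[\eta_1,\dots,\eta_s]/(\eta_1^2,\dots,\eta_s^2)$ and
\[
\Omega(x)=\sum_IF_I(x)\prod_{i\in I}\eta_i=h(x)^t\prod_{i=1}^s\big(1+\eta_iC(x,b_i)\big).
\]
The $R$-module $V\otimes R$ has dimension $2^s\dim V$ over $K$. It contains $g\cdot[u^j]\Omega(x+u)$ for all $g\in G_e$ and all $j$.

Let $\sigma$ be the map on functions $B^s\to R$ that replaces $\eta_i$ by $(x+b_i)^p\eta_i$. By \eqref{eq:taylor} and the relations $\eta_i^2=0$,
\[
\Omega(x+u)\prod_{i=1}^s\big(1+\eta_iC(x,u)\big)=\Omega(x)\,\sigma\big(\Phi(x;u)\big).
\]
The product over $i$ on the left lies in $R[u]$. Hence $V\otimes R$ contains $\Omega(x)\,\sigma(g\varphi_j(x))$ for all $g\in G_e$ and all $j$. The map $v\mapsto\Omega(x)\sigma(v)$ is $K$-linear and invertible. Proposition \ref{prop:indep}, with $J=\lfloor c_sp\rfloor$, now gives
\begin{equation}\label{eq:lower}
\dim V\ge2^{-s}J(e+1)^{s-1}\gg pe^{s-1}.
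\end{equation}

\subsection{The Upper Bound}

By Hermite interpolation, every coefficient of $F_I$ is an $\F_p$-linear combination of the functions $[u^j]F_I(a+u)$, with $a\in A$ and $j<t$. Since $(a+b_i)^p=a+b_i\ne0$, equation \eqref{eq:taylor} becomes
\[
C(a+u,b_i)=C(a,b_i)+(a+b_i)\,\Lambda\Big(\frac u{a+b_i}\Big)-C(a,u).
\]
The last term does not depend on $b_i$.

Let $Y$ be the $s$-th tensor power of the space of functions on $B$ spanned by $1$ and the rows $C(a,\cdot)$, $a\in A$. Then $\dim Y\le(r+1)^s$, and $Y$ contains $\prod_{i\in I}C(a,b_i)$ for every $a\in A$ and $I\subseteq[s]$. Expanding the product in $F_I(a+u)$ shows that $V$ is contained in the span of the sets
\begin{equation}\label{eq:span}
Y\cdot G_{e+1}\cdot M_{I,j}(a)\qquad(a\in A,\ I\subseteq[s],\ j<t),
\end{equation}
where
\[
M_{I,j}(y)=[u^j]\;h(y+u)^t\prod_{i\in I}\Lambda\Big(\frac u{y+b_i}\Big).
\]

For $k<t$, the coefficient of $u^k$ in either $(w+u)^t$ or $(w+u)^t\Lambda(u/w)$ is a constant multiple of $w^{t-k}$. So $M_{I,j}(y)$ is a polynomial in $y$ of degree at most $T-j$. Whatever $a$ is, $M_{I,j}(a)$ lies in the span of the coefficients of this polynomial.

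We compute those coefficients by expanding at $y=u=0$. Put $z_i=1/b_i$. By \eqref{eq:log},
\[ \Lambda\Big(\frac u{y+b_i}\Big)\equiv\Lambda\big((y+u)z_i\big)-\Lambda(yz_i) \bmod (y,u)^p. \]
Modulo the same ideal, it follows that
\[
h(y+u)^t\prod_{i\in I}\Lambda\Big(\frac u{y+b_i}\Big)\equiv
h(0)^t\sum_{I'\subseteq I}(-1)^{|I'|}\,\alpha_{I\setminus I'}(y+u)\,\gamma_{I'}(y).
\]
We need only the terms of total degree at most $T<p$. Thus $M_{I,j}(a)$ is $h(0)^t$ times a linear combination of products $\alpha_{I'',j'}\gamma_{I',k}$ with $j',k\le T$.

Every element of $G_{e+1}$ is $h(0)^{e+1}$ times a polynomial of degree at most $e+1$ in each $z_i$. By \eqref{eq:span}, $V$ therefore lies in the span of $h(0)^{t+e+1}\,Y\cdot Z$, where $Z$ is the space in Lemma \ref{lem:count} with $d=e+1$, evaluated on the grid. Hence
\begin{equation}\label{eq:upper}
\dim V\ll(r+1)^s\,e^{s-2}\Big(\frac p{|A|}+e\Big)^2.
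\end{equation}

Comparing \eqref{eq:lower} and \eqref{eq:upper}, we obtain
\[
(r+1)^s\gg\min\Big(\frac{|A|^2e}{p},\ \frac pe\Big)\gg p^{\eps/2}.
\]
This proves Theorem \ref{thm:rank} with $\delta=\eps/(3s)$. \qed

\section{Theorem \ref{thm:rank} Implies Theorem \ref{thm:main}}

For $z\in\Z/p^2\Z$, put $\tau(z)=(z^p-z)/p\in\F_p$. A unit $z$ lies in $\Gamma$ exactly when $\tau(z)=0$. Writing $\bar z$ for the reduction modulo $p$, we have
\begin{equation}\label{eq:tau}
\tau(a+b)=\tau(a)+\tau(b)+C(\bar a,\bar b).
\end{equation}

Suppose that $A+B\subseteq\Gamma$, with $A$ and $B$ nonempty. Distinct elements of $\Gamma$ are distinct modulo $p$, so reduction modulo $p$ is injective on $A$ and on $B$. No sum $\bar a+\bar b$ is zero. By \eqref{eq:tau},
\[ C(\bar a,\bar b)=-\tau(a)-\tau(b)\qquad(a\in A,\ b\in B), \]
so this matrix has rank at most $2$. If $|B|\ge p^\eps$ and $p$ is large, Theorem \ref{thm:rank} forces $|A|^2|B|<p^{1+\eps}$. \qed

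\section{Connections to S\'ark\"ozy's Problem}

S\'ark\"ozy \cite{Sar} conjectured that, for large $p$, the quadratic residues modulo $p$ cannot be written as $A+B$ with $|A|,|B|\ge2$. This was proved by Kalmynin \cite{Kal}. For $\Gamma$ we obtain the same conclusion in a stronger form: Heath-Brown's exponent $2/3$ holds for all nontrivial sumsets.

\begin{corollary}
Let $\eps>0$, and let $p$ be sufficiently large. If $A+B\subseteq\Gamma$ and $|A|,|B|\ge2$, then $|A||B|\le p^{2/3+\eps}$. In particular, $\Gamma$ is not a union of fewer than $(p-1)p^{-2/3-\eps}$ such sumsets.
\end{corollary}

\begin{proof}
Assume $|A|\ge|B|$. If $|B|\ge p^{\eps/2}$, Theorem \ref{thm:main} gives
\[ (|A||B|)^{3/2}\le|A|^2|B|\le p^{1+\eps/2}. \]
Otherwise, choose distinct $b,b'\in B$ and put $z=b'-b$, so that $\bar z\ne0$. For $w\in A+b$, both $w$ and $w+z$ lie in $\Gamma$. By \eqref{eq:tau},
\[ \bar z\,\Lambda(\bar w/\bar z)=C(\bar z,\bar w)=-\tau(z). \]
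Theorem \ref{thm:HB} gives $|A|=O(p^{2/3})$, and so $|A||B|=O(p^{2/3+\eps/2})$.
\end{proof}

The analogue of the Paley graph joins two elements of $\Z/p^2\Z$ when their difference lies in $\Gamma$.

\begin{corollary}
For every $\eps>0$ and all sufficiently large $p$, this graph has clique number at most $p^{1/3+\eps}$.
\end{corollary}

\begin{proof}
Split a larger clique into two parts $A_1,A_2$ whose sizes differ by at most one. Then $A_1-A_2\subseteq\Gamma$, contradicting Theorem \ref{thm:main}.
\end{proof}

Finally, Theorem \ref{thm:rank} limits the multiplicative structure of the level sets in Theorem \ref{thm:HB}.

\begin{corollary}
Let $\eps>0$, and let $p$ be sufficiently large. Suppose that $X,Y\subseteq\F_p^\times$ satisfy $|Y|\ge p^\eps$ and $-1\notin XY$, and that $\Lambda$ is constant on $XY$. Then $|X|^2|Y|\le p^{1+\eps}$.
\end{corollary}

\begin{proof}
Take $A=X$ and $B=Y^{-1}$. Then $0\notin A+B$, and the matrix with entries $C(a,b)=b\Lambda(a/b)$ has rank at most one. Apply Theorem \ref{thm:rank}.
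\end{proof}

\end{document}
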